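# A short proof that bounded satisfiability checking decides constraint LTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bersani, Frigeri, Morzenti, Pradella, Rossi and San Pietro showed that satisfiability of LTL with past operators and order and periodicity constraints reduces to finitely many bounded SMT problems. We prove their theorem from first principles. Soundness comes from iterating one piecewise linear map. Completeness, with an explicit threshold, comes from the fact that a bounded monotone integer sequence is eventually constant. The proof also replaces their realizability test, whose size is quadratic in the bound, by a test whose size is independent of the bound.

## 1. Previous results and what is new

Constraint LTL compares values of variables at nearby instants. Over the integers, a periodic pattern of comparisons can be realizable on every finite interval and still have no infinite realization. An example is
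$$\mathbf G(x<\mathrm Xx\ \wedge\ x<y\ \wedge\ y=\mathrm Xy).$$

Demri and D'Souza [4] characterized the realizable ultimately periodic patterns by a condition on infinite paths, called condition C, and proved that satisfiability is in PSPACE. Demri and Gascon [5] extended this to the system IPC\*, which has constants and congruences.

Bersani et al. [1] reformulated condition C as the absence of a finite obstruction, their Formula (1), which we call a *bad pair*. They obtained a complete bounded procedure with an encoding of size $O(k^2)$ at bound $k$. They estimated its completeness threshold by $|SV|\,2^{|\varphi|}$, where $SV$ is the set of symbolic valuations. Their proof imports both the characterization and the automata of [4].

Other treatments of the underlying problem are due to Segoufin and Toruńczyk [9], Ben-Amram [3], Exibard, Filiot and Khalimov [7], and Demri and Quaas [6]. The simplest argument I know is that of Kartzow and Weidner [8], which is written for trees and, as they note, adapts to the integers. It has four ingredients:

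1. a well-quasi-order, to find a loop in which no gap between values shrinks;
2. a compatibility lemma, to iterate such a loop;
3. repeated insertion of gaps, to obtain such a loop from an order condition;
4. types of runs, to make the search finite.

The first two are short over the integers, but give no bound on the loop. The four together do not address bad pairs or congruences, and the bound they yield counts types of *pairs* of configurations.

**What is new.** Decidability is not new. The contribution is a proof of the theorem of [1] that consists of one lemma and two propositions and invokes no result from the literature.

- Lemma 1 handles constants and congruences by one substitution.
- Proposition 2 proves the bad-pair criterion directly. The orbits of one map replace ingredients 2 and 3. The proposition also gives an encoding of size $O(k)$.
- Proposition 3 replaces ingredients 1 and 4 by one argument, which constructs a loop of length linear in the number of symbolic states. This proves the threshold estimate of [1], whose justification there has a gap (§7.3).

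Some ideas are borrowed. The "outward" condition below is an analogue on the line of the noncontracting condition of [8]. The extremal choice in Proposition 3 adapts Ben-Amram's singleton thread preservers, and the straightening of paths in §2 also appears in his work [2, 3]. Steering an extreme token is familiar from monotonic automata [10]. The temporal part of the encoding is standard [1, 11].

## 2. Definitions and statement

### Formulas

The domain $D$ is $\mathbb Z$, $\mathbb N$, $\mathbb Q$ or $\mathbb R$. A term is a constant or $\mathrm X^hx$ with $h\in\mathbb Z$, the value of the variable $x$ at offset $h$ from the present. Atoms are $\alpha<\beta$ and $\alpha=\beta$. Over $\mathbb Z$ and $\mathbb N$ we also allow $\alpha\equiv_c j$ and $\alpha\equiv_c\beta+j$, which gives IPC\*.

Formulas are built from atoms by Boolean connectives and the operators $\mathbf X,\mathbf Y,\mathbf U,\mathbf S$ (next, previous, until, since). Release and trigger are their duals. As in [1], a propositional letter $p$ is written $x_p=1$.

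Fix a formula $\varphi$ with variable set $V\neq\emptyset$. We use the following notation.

- $m$ is the number of subformulas headed by a temporal operator, and $e$ is the number headed by $\mathbf U$.
- $d$ is the difference between the greatest and least offsets, counting $0$ as an offset, and $n=|V|(d+1)$.
- $M$ is the least common multiple of the moduli, or $1$ if there are none.
- $C$ is the set of constant terms of $\varphi$. Over $\mathbb N$ we add $0$. Over $\mathbb Z$ and $\mathbb N$ we then fill $C$ out to an interval of integers.

We assume $d\ge1$ and, over $\mathbb Z$, that $C\ne\emptyset$. The remaining cases are treated in §7.1.

### Windows and types

Treat each constant as a variable that keeps its value. A *point* is a pair $(x,i)$ with $x\in V\cup C$ and *position* $i\ge0$. *Window $t$* consists of the points at positions $t,\dots,t+d$. After a shift of positions, it contains everything that the atoms read at time $t$. A *slot* is a pair $(x,h)$ with $0\le h\le d$. In window $t$ it denotes the point $(x,t+h)$.

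When values in $D$ are assigned to a window, its *type* records the order relations between the slots and, over $\mathbb Z$ and $\mathbb N$, their residues modulo $M$. Types are also called symbolic valuations, and $SV$ is the finite set of all types. A type determines the truth value of every atom of $\varphi$.

A finite or infinite sequence of types $\rho_0\rho_1\cdots$ is *consistent* if consecutive types agree on the points their windows share.

- A *realization* assigns values in $D$ to the points, with each constant taking its own value, so that window $t$ has type $\rho_t$ for all $t$.
- A *sketch* assigns real numbers to the points and need only satisfy the order relations in the $\rho_t$. It may ignore residues and the actual values of the constants.

### Lassos and bad pairs

A *lasso* is a consistent sequence $\rho_0\cdots\rho_k$ together with an index $\ell<k$ such that $\rho_\ell=\rho_k$. Its *loop* runs from $\ell$ to $k$, and its *unrolling* is $\rho_0\cdots\rho_\ell(\rho_{\ell+1}\cdots\rho_k)^\omega$. The formula $\varphi$ is *$k$-satisfiable* if some realizable lasso $\rho_0\cdots\rho_k$ has an unrolling that satisfies $\varphi$, with atoms evaluated by the types.

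For a slot $a$, write $u_a$ for its point in window $\ell$ and $v_a$ for its point in window $k$. Write $a<b$ if $\rho_\ell$ says so.

Let $G$ be the digraph on the points of the lasso with an arc $p\to q$ whenever the type of a common window says $p\le q$. The arc is *strict* if the type says $p<q$. Paths may be empty or repeat points. A path is *strict* if it contains a strict arc, or equivalently if its endpoints have different values in a sketch. (Sketches exist by Lemma 1.)

> A **bad pair** consists of slots $a<b$ with a path from $u_a$ to $v_a$ and a path from $v_b$ to $u_b$, at least one of them strict.

Formula (1) of [1] says the same, but requires the paths to be monotone in position. This makes no difference. In a shortest path, two points that are two steps apart share no window, since otherwise an arc would join them. Their positions therefore differ by more than $d$, whereas one step moves by at most $d$. So all steps go in the same direction. In particular, *the paths of a bad pair can be taken inside windows $\ell,\dots,k$.*

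A sketch or realization $\sigma$ is **outward** if
$$a<b\ \Longrightarrow\ \operatorname{sgn}\bigl(\sigma(v_a)-\sigma(u_a)\bigr)\le\operatorname{sgn}\bigl(\sigma(v_b)-\sigma(u_b)\bigr).\tag{Out}$$
In words, the falling slots lie below the stationary ones, and the rising slots lie above both.

### The encoding

The unknowns of $\mathrm{Enc}_k(\varphi)$ are the values in windows $0,\dots,k+1$, a bit $[\theta]_t$ for each subformula $\theta$ and each $t\le k+1$, and an index $0\le\ell<k$. The constraints are as follows.

**(E1)** The bits of atoms agree with the values, Boolean connectives are respected, and for $t\le k$,
$$[\mathbf X\psi]_t=[\psi]_{t+1},\qquad[\psi\mathbf U\chi]_t=[\chi]_t\vee([\psi]_t\wedge[\psi\mathbf U\chi]_{t+1}),$$
$$[\mathbf Y\psi]_{t+1}=[\psi]_t,\qquad[\psi\mathbf S\chi]_{t+1}=[\chi]_{t+1}\vee([\psi]_{t+1}\wedge[\psi\mathbf S\chi]_t).$$

**(E2)** $[\varphi]_0$ is true, each $[\mathbf Y\psi]_0$ is false, and $[\psi\mathbf S\chi]_0=[\chi]_0$.

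**(E3)** Windows $\ell$ and $k$ have the same type, and $[\theta]_{k+1}=[\theta]_{\ell+1}$ for all $\theta$.

**(E4)** If $[\psi\mathbf U\chi]_k$ is true, then $[\chi]_j$ is true for some $\ell<j\le k$.

This is the encoding $|\varphi|_k$ of [1], with $\mathit{loop}=\ell+1$. It is quantifier-free when values and bits are represented by uninterpreted functions of time. Every solution determines a lasso.

The formula $\mathrm{Enc}_k(\varphi)\wedge(\mathrm{Out})$ can be written with $O(k|\varphi|+n^2)$ atoms. In (E3) and (Out), the only members of the interval $C$ that need to be named are its endpoints: require any slot lying between them to have the same value in windows $\ell$ and $k$.

**Theorem.** *Let $K=(2n+e+2)\,2^m\,|SV|$. Over $\mathbb Z$ or $\mathbb N$, with or without congruences, the following are equivalent.*

1. *$\varphi$ is satisfiable.*
2. *For some $k$, $\varphi$ is $k$-satisfiable by a lasso with no bad pair.*
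3. *For some $k<K$, $\mathrm{Enc}_k(\varphi)$ has a solution whose lasso has no bad pair.*
4. *For some $k<K$, $\mathrm{Enc}_k(\varphi)\wedge(\mathrm{Out})$ is satisfiable.*

*Over $\mathbb Q$ or $\mathbb R$, statements 1–3 are equivalent with the condition on bad pairs omitted.*

*Moreover $K\le|SV|\,2^{|\varphi|}$, where $|\varphi|$ is the number of symbols of $\varphi$, with offsets written in unary as in [1].*

## 3. Only the order matters

**Lemma 1.** *Let $\rho$ be a finite or infinite consistent sequence.*

*(a) It has a sketch. Over $\mathbb Q$ or $\mathbb R$ it has a realization.*

*(b) Over $\mathbb Z$ or $\mathbb N$, suppose that a sketch $\tau$ takes only finitely many values in each bounded interval. Then $\rho$ has a realization in which any two points of equal residue compare as they do in $\tau$.*

*In particular, every finite consistent sequence has a realization.*

*Proof.* (a) Realize $\rho_0$ and proceed window by window. The shared points are already correctly ordered. The new points can be placed because $\mathbb Q$ and $\mathbb R$ are dense and have no endpoints. Constants keep their values because $d\ge1$.

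(b) Renumber the values of $\tau$ in order, so that they are integers and some constant has $\tau$-value $0$. The types give each point $p$ a residue $\operatorname{res}(p)\in[0,M)$. Since $C$ is an interval, they also say that $p$ equals a constant, lies above $C$, or lies below $C$.

Choose a multiple $L$ of $M$ with $L\ge M+|c|$ for all $c\in C$. If $p$ is to equal the constant $c$, put $\sigma(p)=c$. Otherwise put
$$\sigma(p)=L\,\tau(p)+\operatorname{res}(p).$$
A point that should lie above $C$ has $\tau(p)\ge1$, so $\sigma(p)>\max C$. A point that should lie below $C$ has $\tau(p)\le-1$, so $\sigma(p)<\min C$. Over $\mathbb N$ there are no points of the latter kind.

As $L\ge M$, every strict inequality between $\tau$-values is preserved. So is every equality between points of equal residue, and this includes all equalities prescribed by the types. The residues are correct. ∎

## 4. Which lassos have integer models

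**Proposition 2.** *For a lasso over $\mathbb Z$ or $\mathbb N$, the following are equivalent.*

*(a) Its unrolling has a realization.*

*(b) It has no bad pair.*

*(c) It has an outward sketch.*

*(d) Its unrolling has an outward realization.*

*Proof.* **(a)⇒(b).** The paths of a bad pair $a<b$ recur in every period. The value of slot $b$ minus that of slot $a$ would be a positive integer that strictly decreases over each period.

**(b)⇒(c).** Fix a sketch $\sigma$ of the lasso. Let $A$ contain one slot from each equality class of $\rho_\ell$. Call $a\in A$ *tied* if $G$ has a path between $u_a$ and $v_a$ in at least one direction, and *free* otherwise. For tied $a$ put
$$\varepsilon(a)=\operatorname{sgn}\bigl(\sigma(v_a)-\sigma(u_a)\bigr).$$
Non-strict paths can be reversed. Hence $\varepsilon(a)\ge0$ gives a path from $u_a$ to $v_a$, and $\varepsilon(a)\le0$ gives one from $v_a$ to $u_a$. Tied slots $a<b$ with $\varepsilon(a)>\varepsilon(b)$ would thus form a bad pair. So $\varepsilon$ extends to a nondecreasing map $A\to\{-1,0,1\}$.

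For each free $a$, add arcs that express $\operatorname{sgn}(v_a-u_a)=\varepsilon(a)$: one strict arc if $\varepsilon(a)\ne0$, and two opposite non-strict arcs otherwise. We claim that the enlarged graph, like $G$, has no strict closed path.

Write $E_a=\{u_a,v_a\}$. If $a$ is free, then

$(\ast)$ every $G$-path from $E_a$ to $E_a$ is closed, and hence non-strict.

For $b<a$ there are strict arcs $u_b\to u_a$ and $v_b\to v_a$, so by $(\ast)$ no $G$-path leads from $E_a$ to $E_b$. Along a closed path that uses new arcs, the slots of those arcs therefore never decrease, so they are all the same slot $a$. By $(\ast)$, the $G$-paths between them are closed and non-strict. The new arcs then form a closed path by themselves, which forces $\varepsilon(a)=0$. This proves the claim.

Let $\tau(p)$ be the number of points from which $p$ is reachable in the enlarged graph. Then $\tau$ is nondecreasing along arcs and, by the claim, increasing along strict arcs. So $\tau$ is a sketch with $\operatorname{sgn}(\tau(v_a)-\tau(u_a))=\varepsilon(a)$ for every $a\in A$, tied or free. It is outward.

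**(c)⇒(d).** Let $\tau$ be an outward sketch. Since $\rho_\ell=\rho_k$, the map $\tau(u_a)\mapsto\tau(v_a)$ is well defined and strictly increasing. Extend it to $f:\mathbb R\to\mathbb R$ by linear interpolation, with slope $1$ on the two outer rays. By (Out), the sign of $f(x)-x$ is nondecreasing on the interpolation nodes, and hence on all of $\mathbb R$.

If $f(x)>x$, the orbit $x,f(x),f^2(x),\dots$ increases. It tends to $+\infty$, because a finite limit would be a fixed point above $x$. Likewise, if $f(x)<x$ the orbit tends to $-\infty$. Otherwise it is constant.

Keep $\tau$ on the lasso, and fill the $j$th repetition of the loop with the image of the loop under $f^j$. Since $f$ is increasing and maps window $\ell$ to window $k$, this is a sketch of the unrolling. Its values lie in finitely many orbits, so each bounded interval contains only finitely many of them. Lemma 1(b) gives a realization. It is outward because $u_a$ and $v_a$ have equal residues.

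**(d)⇒(a)** is trivial. ∎

## 5. Every integer model yields a short loop

Fix a model of $\varphi$. Its *state* at time $t$ consists of the type of window $t$ and the truth values of all subformulas at $t$. Let $H$ be the digraph of those states, and those steps between consecutive states, that occur infinitely often. Write $|H|$ for its number of vertices.

The graph $H$ is strongly connected. From some time on, the model walks in $H$ and uses every edge infinitely often. The types along any walk in $H$ are consistent, so we can follow the walk in a sketch.

**Proposition 3.** *Over $\mathbb Z$ or $\mathbb N$, from each state $s$ of $H$ there is a walk $\gamma$ of length at most $2n|H|$ with the following property. If the loop of a lasso is given by a closed walk in $H$ that begins with $\gamma$, then the lasso has no bad pair.*

*Proof.* **Permanent values.** A value in window $t$ *survives* the next step if it is the value of a point shared with window $t+1$. A *place* is a state of $H$ together with an equality class of its slots. Whether the value at a place survives an edge, and which place it then occupies, depend only on the place and the edge.

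Call a place, and the value at it, *permanent* if the value survives all steps of all walks in $H$ from there. Constants are permanent. A permanent value stays permanent, so the number of permanent values cannot drop along an edge. By strong connectivity this number is the same in all states.

Consequently, all windows along a walk have the same permanent values $\pi_1<\dots<\pi_r$, with $r\ge1$. They cut the line into open *bands* $B_0<B_1<\dots<B_r$. The index of the band containing a non-permanent value is determined by its place.

**Tokens.** An *up-token* sits on a value of the current window. At each step it moves to the least surviving value greater than or equal to its own. Its new place depends only on its old place and the edge. An up-token that starts in $B_i$ with $i<r$ cannot pass $\pi_{i+1}$, and stays there if it arrives. *Down-tokens* are defined symmetrically.

*Claim. For $i<r$, from every place in $B_i$ some walk brings an up-token to $\pi_{i+1}$.*

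Call a place in $B_i$ *stuck* if there is no such walk, and suppose that a stuck place exists. Every edge takes a token on a stuck place to a stuck place. By strong connectivity, every state has a stuck place.

Now follow the model once it walks in $H$. Let $y_t$ be the value at the highest stuck place at time $t$. A token on $y_t$ moves to a stuck value $y'_t$, so
$$y_t\le y'_t\le y_{t+1}<\pi_{i+1}.$$
These are integers, so eventually $y_t=y'_t=y_{t+1}$. Every edge of $H$ is still used after that time. Hence along every edge the highest stuck value survives and remains the highest stuck value. It is therefore permanent, although it lies in a band. This contradiction proves the claim.

Symmetrically, for $i>0$ a down-token in $B_i$ can be brought to $\pi_i$.

**The walk $\gamma$.** In state $s$, put an up-token on the lowest value of each occupied band other than $B_r$. Put a down-token on the highest value of each occupied band other than $B_0$. All tokens move at every step. Steer them to permanent values one after another, each by a shortest walk from wherever it then is.

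During its own turn a token repeats no place, so the turn takes at most as many steps as its band has places. There are at most $n|H|$ non-permanent places, and each band has at most two tokens. The total length is at most $2n|H|$.

**No bad pair.** Take a lasso as in the statement, and a sketch of it. Suppose there is a path from $u_a$ to $v_a$ inside the loop, with $u_a$ in a band $B_i$, $i<r$.

Call a point of window $t$, for $\ell\le t\le k$, *high* if its value is at least that of the up-token of $B_i$ at time $t$. This does not depend on which window containing the point is used, because the token never passes a surviving value. Arcs inside the loop lead from high points to high points, and $u_a$ is high. Thus $v_a$ is high, and its value is at least $\pi_{i+1}$. But $v_a$ has the same place as $u_a$, so it lies in $B_i$. This is a contradiction.

So in a bad pair $a<b$, the slot $a$ is permanent or lies in $B_r$. Symmetrically, $b$ is permanent or lies in $B_0$. Since $a<b$ and $r\ge1$, both must be permanent. Each then has the same value in windows $\ell$ and $k$, so neither path is strict. Hence there is no bad pair. ∎

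## 6. Proof of the theorem

First let $D$ be $\mathbb Z$ or $\mathbb N$.

**1⇒3.** A state is determined by its type and the truth values of the $m$ temporal subformulas. A model therefore has at most $N=2^m|SV|$ states. Choose a state $s$ of $H$ and concatenate four walks:

- a shortest walk from the initial state to $s$ along steps of the model, of length $\ell<N$;
- the walk $\gamma$ of Proposition 3, of length at most $2nN$;
- a walk in $H$, of length at most $eN$, that visits a state satisfying $\chi$ for each $\psi\mathbf U\chi$ true in $s$;
- a nonempty walk in $H$ back to $s$, of length at most $N$.

The third walk exists because $s$ occurs infinitely often, so each such $\chi$ holds infinitely often.

The total length is some $k<K$. Append a copy of the state at time $\ell+1$. Read the bits from the states, and obtain the values from Lemma 1. Constraints (E1) and (E2) hold because the walk starts in the initial state and uses only steps of the model. Constraints (E3) and (E4) hold by construction. By Proposition 3 there is no bad pair.

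**3⇒2.** Repeat the bits periodically along the unrolling. By (E3), the equations of (E1) hold at all times. By induction on subformulas, the bits are the actual truth values. Indeed, the equations and (E2) leave only one possible error, namely that $[\psi\mathbf U\chi]$ stays true forever while $[\chi]$ stays false, and (E4) excludes it. So the unrolling satisfies $\varphi$.

**2⇒1.** By Proposition 2 the unrolling has a realization, which is a model of $\varphi$.

**3⇔4.** Given 3, keep the bits and take the values from the outward realization in Proposition 2(d). The converse is (c)⇒(b).

**Dense domains.** Over $\mathbb Q$ or $\mathbb R$, omit $\gamma$ in 1⇒3 and use Lemma 1(a) in 2⇒1. The same argument covers any constraint system with finitely many types and the completion property of [1, 4], since that property is the extension step in Lemma 1(a).

**The size of $K$.** The formula $\varphi$ contains at least $m$ temporal operators, $|V|$ variable symbols and $d$ shift symbols. Since $\mathbf U$ is binary, it also contains at least $e+1$ relation symbols. Thus $|\varphi|\ge m+|V|+d+e+1$, and
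$$2n+e+2=2|V|(d+1)+(e+2)\le2^{|V|+d}+2^{e+1}\le2^{|V|+d+e+1}\le2^{|\varphi|-m}.$$
Hence $K\le|SV|\,2^{|\varphi|}$. ∎

## 7. Complements

### 7.1 The degenerate cases

If $d=0$, the windows are disjoint, so there are no bad pairs. Any sequence of types is realized by fixing one window of values for each type, and for a lasso this realization is outward. The theorem follows as in §6, with $\gamma$ omitted.

If $D=\mathbb Z$ and $C=\emptyset$, Lemma 1(b) holds with $\sigma=M\tau+\operatorname{res}$, and Proposition 2 is unchanged. For 1⇒3, run the proof with $C=\{0\}$ and then forget the constant, which creates no bad pair. Adding the constant multiplies the number of types by at most $2n+1$. The equivalences therefore hold with threshold $(2n+1)K$. This is still $O(|SV|\,2^{|\varphi|})$, because $(2n+1)(2n+e+2)$ is polynomial in $|V|+d+e$.

### 7.2 Condition C

Condition C of [4] forbids an ascending and a descending path, both running forward through time forever, such that the first lies below the second in every window and one of them has infinitely many strict steps.

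An integer realization excludes such paths. Conversely, repeating the two paths of a bad pair produces them. By Proposition 2, an unrolling therefore satisfies condition C if and only if it is realizable, if and only if its lasso has no bad pair. This recovers both the lemma that [1] imports from [4] and the reformulation of it proved in [1].

### 7.3 Two auxiliary assertions of [1]

Two auxiliary assertions of [1] are omitted from our statement because they fail as written.

The first is that $k$-satisfiability implies satisfiability of $\mathrm{Enc}_k$ for the *same* $k$. This holds for future-only formulas: their truth values repeat with the loop, and Lemma 1 supplies the values. It can fail with past operators. The formula $\mathbf X\mathbf Y\neg\mathbf Y(x=x)$ is $1$-satisfiable. Its subformula $\mathbf Y\neg\mathbf Y(x=x)$ is true at time 1 and false at time 2, which violates (E3) for $k=1$.

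The second is that the recurrence diameter of the tableau, the length of its longest loop-free initial path, bounds the threshold. Consider
$$\mathbf G(0\le x\le R)\ \wedge\ \mathbf G\bigl(x=0\vee\mathbf X(x=0)\bigr)\ \wedge\ \bigwedge_{i=1}^R\mathbf G\mathbf F(x=i).$$
In the standard generalized Büchi tableau, all the $\mathbf G$- and $\mathbf F$-subformulas are true in every reachable state that has a successor. Such a state is determined by $x$ and the truth value of $\mathbf X(x=0)$. Only two of these states have $x=0$, and one of any two consecutive states has $x=0$. The recurrence diameter is thus bounded independently of $R$, whereas every satisfying lasso has $k\ge R$. The numerical estimate that [1] draws from this assertion is nevertheless valid, by §6 and §7.1.
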